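\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}

\def\R{{\mathbb R}}
\def\K{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\eps{\varepsilon}
\def\fin{\hfill$\square$\medskip}
\newcommand{\pf}[1][]{\noindent\textbf{Proof#1: }}

\begin{document}
\title{\bf The critical speed of a large shifting habitat for reaction diffusion equations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a population whose favourable habitat $R\Omega\subset\R^N$ is displaced at a
prescribed speed $c$, and we ask how large $c$ can be before it dies out. For KPP reaction
terms the answer is given by a linear eigenvalue problem. We answer the question for large
convex habitats and general monostable, ignition and bistable reaction terms. The critical
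speed is $c_0-2\Lambda_*/(c_0R^2)+o(R^{-2})$, where $c_0$ is the speed of planar fronts and
$\Lambda_*$ is a Dirichlet eigenvalue. It is the eigenvalue of the whole habitat when the
front is pulled, of its best cross-section when the front is pushed, and of its best
reflected cap in the borderline case. We then solve the Cauchy problem near the critical
speed: on the time scale $R^3$, the edge of the population obeys an explicit ordinary
differential equation. This determines which populations survive, which part of the habitat
they occupy, and when the others disappear.
\end{abstract}

\section{Introduction and main results}

\subsection{Motivation: the fastest shift that a population can follow}

The equation $u_t-\Delta u=f(x-cte_1,u)$ describes a species whose favourable region is
carried poleward at speed $c$ by climate change. It goes back to Potapov and Lewis \cite{PL}
and to Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ}. The basic problem is to
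find the largest speed that the species can follow. When $f(x,u)/u$ decreases with $u$ (the
KPP case), it is solved in \cite{BDNZ} and, in higher dimensions, by Berestycki and Rossi
\cite{BR1,BR2}. The critical speed is then $2\sqrt{-\lambda_0}$, where $\lambda_0$ is the
principal eigenvalue of the linearized equation at rest.

With an Allee effect the linearized equation no longer decides. Roques, Roques, Berestycki
and Kretzschmar \cite{RRBK} observed numerically, in dimension 2, that survival becomes very
sensitive to the geometry. The closest work to ours is that of Bouhours and Nadin \cite{BN},
in dimension 1. They obtained two thresholds $\underline c\le\overline c$, with travelling
waves below the first and none above the second, and conjectured that these coincide. They
also showed that the outcome may depend on the initial datum. Their arguments do not locate
the thresholds and do not say which data survive. Later work on Allee effects concerns a
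favourable half-line \cite{BG}, a bounded patch on the line \cite{LO}, and a habitat on the
line moving at a variable speed \cite{BFHJW}. We know of no earlier formula for the critical
speed of a bounded multidimensional habitat with an Allee effect.

This paper answers these questions for large habitats, in every dimension.

\subsection{Framework}

Let $N\ge1$, let $\Omega\subset\R^N$ be bounded, open and nonempty, and let $R$ be large. We
write $x=(z,y)\in\R\times\R^{N-1}$ and $X=x/R=(s,Y)$. The infimum and supremum of $s$ over
$\Omega$ are denoted by $s_{\min}$ and $s_{\max}$. In the frame of the habitat the problem is
\begin{equation}\label{P}\tag{P}
u_t-\Delta u-cu_z=\begin{cases}f(u),&x\in R\Omega,\\ g(u),&x\notin R\Omega.\end{cases}
\end{equation}
All solutions take their values in $[0,1]$. We assume that $f\in C^2(\R)$ and
\begin{equation}\label{hf}
f(0)=f(1)=0,\qquad f'(1)<0,\qquad \int_0^1f>0,\qquad f>0\text{ in }(\theta,1),
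\end{equation}
where either $\theta=0$ (monostable), or $\theta\in(0,1)$ and $f=0$ in $(0,\theta)$
(ignition), or $\theta\in(0,1)$ and $f<0$ in $(0,\theta)$ (bistable). The function $g$ is
Lipschitz-continuous, $g(0)=0$, and
\begin{equation}\label{hg}
\exists\delta>0,\quad g(u)\le\min\{f(u),0\}-\delta u\quad\text{for all }u\in[0,1].
\end{equation}
Thus the exterior is unfavourable, and worse than the habitat at every density. This covers
the reaction terms of \cite{RRBK}, and the patch model $g(u)=-\delta_0u$ of \cite{BN} as soon
as $\delta_0>\sup_{(0,1]}(-f(u)/u)$.

A \emph{travelling wave} is a positive stationary solution of \eqref{P}. It tends to $0$ at
infinity by \eqref{hg}. The two thresholds are
\[
\underline c_R=\sup\{c':\text{ a wave exists for every }c\in[0,c']\},\qquad
\overline c_R=\sup\{c:\text{ a wave exists}\}.
\]

Let $c_0>0$ be the speed of the planar front of $f$, the minimal one if $f$ is monostable,
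and let $\Phi$ be its profile \cite{AW,FM}:
\[
\Phi''+c_0\Phi'+f(\Phi)=0,\qquad\Phi'<0,\qquad\Phi(-\infty)=1,\qquad\Phi(+\infty)=0 .
\]
One always has $c_0^2\ge4f'(0)$. The front is \emph{pushed} if $c_0^2>4f'(0)$, which includes
all ignition and bistable terms. Otherwise $\Phi(\xi)$ is equivalent at $+\infty$ to a
positive multiple of $\xi e^{-c_0\xi/2}$ or of $e^{-c_0\xi/2}$. The front is called
\emph{pulled} in the first case and \emph{pushmi-pullyu} in the second \cite{St,AHR}.

Let $\lambda_1(D)$ be the principal Dirichlet eigenvalue of $-\Delta$ in a bounded open set
$D$, with $\lambda_1(\emptyset)=+\infty$ and $\lambda_1(\R^0)=0$. For $\sigma\in\R$ we set
$\Lambda_\Omega(\sigma)=\lambda_1(D_\sigma)$, where
\begin{equation}\label{D}
D_\sigma=\begin{cases}
\{Y\in\R^{N-1}:(\sigma,Y)\in\Omega\}&\text{if the front is pushed},\\
\{(s,Y):(\sigma+|s|,Y)\in\Omega\}&\text{if it is pushmi-pullyu},\\
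\{(s,Y):s>0,\ (\sigma+s,Y)\in\Omega\}&\text{if it is pulled}.
\end{cases}
\end{equation}
These sets are the cross-section at latitude $\sigma$, the cap ahead of it glued to its
mirror image, and the cap itself. Finally
\[
\Lambda_*(\Omega)=\inf_{\sigma\in\R}\Lambda_\Omega(\sigma).
\]
In the pulled case $\Lambda_*(\Omega)=\lambda_1(\Omega)$. We often write $\Lambda$ for
$\Lambda_\Omega$.

\subsection{Main results}

\begin{Th}\label{th1}
Assume \eqref{hf}--\eqref{hg}. If $\Omega$ is convex, then as $R\to+\infty$
\[
\underline c_R=c_0-\frac{2\Lambda_*(\Omega)}{c_0R^2}+o(R^{-2}),\qquad
\overline c_R=c_0-\frac{2\Lambda_*(\Omega)}{c_0R^2}+o(R^{-2}).
\]
For an arbitrary $\Omega$ and any bounded open set $\Omega'\supset\overline\Omega$,
\begin{equation}\label{gen}
c_0-\frac{2\Lambda_*(\Omega)+o(1)}{c_0R^2}\le\underline c_R\le\overline c_R\le
c_0-\frac{2\Lambda_*(\Omega')-o(1)}{c_0R^2}.
\end{equation}
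\end{Th}

To this order, a species with a pulled front behaves like a KPP species and depends on the
whole habitat. A species with a pushed front, and in particular any species with a strong
Allee effect, depends on a single cross-section. The theorem gives the conjecture of
\cite{BN} up to $o(R^{-2})$ in every dimension. We do not prove the exact equality
$\underline c_R=\overline c_R$.

We next turn to the Cauchy problem, for convex $\Omega$ and speeds in the critical range
\begin{equation}\label{window}
c=c_0-\frac{2\lambda}{c_0R^2},\qquad\lambda\in\R\text{ fixed}.
\end{equation}
Fix $\theta_1\in(\theta,1)$. By \cite{AW} there is $K\ge1$ such that the solution of
$v_t=\Delta v+f(v)$ in $\R^N$ with $v(0)=\theta_1\mathbf 1_{B(0,K)}$ satisfies
\begin{equation}\label{spread}
\min_{|x|\le c't}v(t,x)\to1\quad\text{as }t\to+\infty,\quad\text{for every }c'\in(0,c_0).
\end{equation}
Let $X_0=(\sigma_0,Y_0)\in\Omega$. We consider solutions $u_R$ of \eqref{P} such that
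\begin{equation}\label{data}
u_R(0,x)=0\ \text{ for }z\ge R\sigma_0+o(R),\qquad
u_R(0,\cdot)\ge\theta_1\ \text{ in }B(x_R,K),\quad x_R/R\to X_0 .
\end{equation}
One may for instance release a fixed, large enough, compactly supported population at the
point $RX_0$. The function $\Lambda$ is locally Lipschitz-continuous in $(s_{\min},s_{\max})$
(Lemma \ref{lip}). Let $\sigma$ be the solution of
\begin{equation}\label{ode}
\sigma'(\tau)=\frac2{c_0}\big(\lambda-\Lambda(\sigma(\tau))\big),\qquad\sigma(0)=\sigma_0,
\end{equation}
defined until the time $\tau^*\in(0,+\infty]$ at which it leaves this interval.

\begin{Th}\label{th2}
Assume \eqref{hf}, \eqref{hg}, \eqref{window} and \eqref{data}, with $\Omega$ convex. Let
$\Lambda_0=\inf_{s\le\sigma_0}\Lambda(s)$.
\begin{itemize}
\item[(i)] For every $\tau\in(0,\tau^*)$, as $R\to+\infty$,
\[
u_R(R^3\tau,RX)\to\begin{cases}
1&\text{locally uniformly in }\Omega\cap\{s<\sigma(\tau)\},\\
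0&\text{locally uniformly outside }\overline\Omega\cap\{s\le\sigma(\tau)\}.\end{cases}
\]
\item[(ii)] If $\lambda>\Lambda_0$ and $R$ is large, the population persists: there is a
travelling wave $U$ such that $\liminf_{t\to+\infty}u_R(t,\cdot)\ge U$.
\item[(iii)] If $\lambda<\Lambda_0$ and $R$ is large, then $u_R(t,\cdot)\to0$ uniformly as
$t\to+\infty$. In this case
\[
\tau^*=\frac{c_0}2\int_{s_{\min}}^{\sigma_0}\frac{ds}{\Lambda(s)-\lambda},
\]
and $\sup_xu_R(R^3\tau,x)\to0$ as $R\to+\infty$ for every $\tau>\tau^*$.
\end{itemize}
\end{Th}

Both theorems come from one ansatz. We write $u=\Phi(z-h)$, where
$e^{c_0h/2}=\varphi(x/R)$ varies slowly. To leading order, $\varphi$ solves a linear
eigenvalue problem with the weight $e^{c_0z}\Phi'(z)^2$. Seen from the scale $R$, this weight
is a Dirac mass, a step function or a one-sided parabola, which gives the three cases in
\eqref{D}. Lower bounds follow by evaluating an energy on the ansatz. A travelling wave may
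have positive energy \cite{BN}, so upper bounds need a different argument: we correct the
ansatz into a supersolution in the whole space.

Several ingredients are borrowed. The weighted energy comes from \cite{FM,LMN} and was
applied to forced speeds in \cite{BN}. Its expression as a sum of squares appears in
\cite{AHR}. Almost planar bistable fronts are described by a viscous Hamilton--Jacobi
equation in \cite{RR,MN}. The three types of fronts are known to have different logarithmic
delays on the homogeneous line \cite{AHR,Gi}, and the slowing down of a pulled front by the
inverse square of a cut-off length is familiar from \cite{BD}.

\bigskip\noindent\textbf{Organisation of the paper}\medskip

Travelling waves are constructed in section \ref{s2}. Section \ref{s3} contains the
supersolutions and completes the proof of Theorem \ref{th1}. Theorem \ref{th2} is proved in
section \ref{s4}. Section \ref{s5} gives examples and open questions.

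\section{Travelling waves with negative energy}\label{s2}

Multiplying $x$ and $R$ by $c_0/2$, and $t$ by $c_0^2/4$, we may assume that $c_0=2$. We do
so until the end of section \ref{s4}, and we write
\[
c_\mu=2-\mu R^{-2}.
\]
Then \eqref{window} reads $c=c_\lambda$, and \eqref{ode} reads
$\sigma'=\lambda-\Lambda(\sigma)$. The letters $C$ and $\kappa$ denote large and small
positive constants that do not depend on $R$.

\subsection{The planar front}

Set
\[
W(\xi)=-e^\xi\Phi'(\xi)>0,\qquad q=\frac{W'}W=1+\frac{\Phi''}{\Phi'},\qquad\text{so that}\quad
W''=\big(1-f'(\Phi)\big)W.
\]
We use the following classical consequences of the phase plane analysis \cite{AW,HR,St}. The
function $q$ is bounded and has a positive limit at $-\infty$, where $1-\Phi$ decays
exponentially. Moreover $|\Phi'|\le C\Phi$ and $\Phi(\xi)\le C(1+\xi^+)e^{-\xi}$. If the
front is pushed, then $f'(0)<1$, the orbit of $\Phi$ lies on the strong stable manifold of
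the origin, and
\begin{equation}\label{qpushed}
q(+\infty)=-\sqrt{1-f'(0)}<0 .
\end{equation}
Otherwise $f$ is monostable, $f'(0)=1$, and the equation for $W$ gives
\begin{equation}\label{Wlin}
W(\xi)=A\xi+B+O(e^{-\xi/3})\quad\text{as }\xi\to+\infty ,
\end{equation}
an expansion which can be differentiated twice. Here $A>0$ if the front is pulled, and
$A=0<B$ if it is pushmi-pullyu.

For a compactly supported $w\in H^1(\R^N)$ with values in $[0,1]$, let
\[
E_c[w]=\int_{\R^N}e^{cz}\Big\{\frac{|\nabla w|^2}2-F(w)\Big\}dx,\qquad F(u)=\int_0^uf .
\]
The sign of $E_c$ is invariant under translations. Define $\eta$ on $[0,1]$ by
$\eta(\Phi)=-\Phi'$ and $\eta(0)=\eta(1)=0$, and let $I(u)=\int_0^u\eta$. The equation for
$\Phi$ gives $F=2I-\eta^2/2$. Since $\int e^{cz}\eta(w)w_z=-c\int e^{cz}I(w)$, we obtain
\begin{equation}\label{square}
E_c[w]=\int_{\R^N}e^{cz}\Big\{\frac{(w_z+\eta(w))^2+|\nabla_yw|^2}2-(2-c)I(w)\Big\}dx .
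\end{equation}

\subsection{Test functions and subsolutions}

\begin{Lemma}\label{test}
Let $\Lambda(\sigma)<\mu_0\le\mu_1$. There is a compact set $\K\subset\Omega-\sigma e_1$ and,
for large $R$, a Lipschitz function $w$ supported in $R\K$ such that
\[
0\le w\le\min\{1-R^{-3},CRe^{-z}\},\qquad
E_{c_\mu}[w]\le-\kappa R^{N-3}\quad\text{for all }\mu\in[\mu_0,\mu_1].
\]
If the front is pushed, then for any $\beta>0$ we may also require that $w=0$ for
$|z|\ge\beta R$, with the same $\K$.
\end{Lemma}

\pf We may assume that $\sigma=0$. Let $m$ be the measure $\delta_0(ds)\,dY$ in the pushed
case, $\mathbf 1_{s>0}\,dX$ in the pushmi-pullyu case, and $(s^+)^2dX$ in the pulled case.
There is a nonnegative $\varphi\in C_c^\infty(\Omega)$ with
\begin{equation}\label{ray}
\int\big(|\nabla\varphi|^2-\mu_0\varphi^2\big)\,dm<0 .
\end{equation}
Indeed, take a nonnegative $v\in C_c^\infty(D_0)$ with Rayleigh quotient less than $\mu_0$,
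even in $s$ in the pushmi-pullyu case. In the pushed case let $\varphi=\chi(s)v(Y)$, where
$\chi=1$ near $0$ and $\chi$ has arbitrarily small support. In the pushmi-pullyu case let
$\varphi=\chi(s)v$, where $\chi=1$ for $s\ge0$ and $\chi$ vanishes to the left of a small
negative number. In the pulled case let $\varphi=v/s$, and note that
$\int s^2|\nabla\varphi|^2=\int|\nabla v|^2$. Like any nonnegative function of $C_c^\infty$,
$\varphi$ satisfies $|\nabla\varphi|^2\le C\varphi$.

Let $\xi=z-\log\varphi(x/R)$. Set $w_0=\Phi(\xi)$ where $\varphi(x/R)>0$, and $w_0=0$
elsewhere. We have $w_0\le CRe^{-z}$ and
\[
e^z\eta(w_0)=W(\xi)\varphi,\qquad
e^z\big(\nabla w_0+\eta(w_0)e_1\big)=R^{-1}W(\xi)\nabla\varphi ,
\]
where $\varphi$ and $\nabla\varphi$ are evaluated at $x/R$. In particular $w_0$ is
Lipschitz-continuous. Since $I(\Phi(\xi))=\int_\xi^\infty\Phi'^2$, identity \eqref{square}
becomes
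\begin{equation}\label{Ew}
2R^2E_{c_\mu}[w_0]=\int e^{-\mu z/R^2}\big\{W(\xi)^2|\nabla\varphi|^2-\mu V(\xi)\varphi^2\big\}dx,
\qquad V(\xi)=2\int_0^\infty e^{-2t}W(\xi+t)^2dt .
\end{equation}
The exponential factor tends to $1$ uniformly on the support.

In the pushed case $\int_\R V=\int_\R W^2$, and for some $\gamma\in(0,1)$
\[
W(\xi)^2+V(\xi)\le Ce^{-\gamma|\xi|}\le Ce^{-\gamma|z|}\varphi^{-\gamma}.
\]
We can therefore apply dominated convergence in the variables $(z,Y)$. In the other two cases
$W^2$ and $V$ tend to $0$ at $-\infty$. At $+\infty$ they are both equivalent to $B^2$, or
both equivalent to $A^2\xi^2$. They are bounded by $C$, respectively by
$C(R+|\log\varphi|)^2$, and we apply dominated convergence in the variable $X$. Let $n_R$ be
$R^{N-1}\int_\R W^2$, $B^2R^N$ or $A^2R^{N+2}$ according to the case. We get, uniformly in
$\mu\in[\mu_0,\mu_1]$,
\[
\frac{2R^2}{n_R}E_{c_\mu}[w_0]\to\int\big(|\nabla\varphi|^2-\mu\varphi^2\big)\,dm<0 .
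\]
The same bounds give $\int e^{c_\mu z}|\nabla w_0|^2\le Cn_R$. Then
$\int e^{c_\mu z}w_0^2\le Cn_R$ by the inequality
$c^2\int e^{cz}w_0^2\le4\int e^{cz}(\partial_zw_0)^2$. Replacing $w_0$ with
$w=(1-R^{-3})w_0$ thus changes the energy by $O(R^{-3}n_R)$, and the Lemma follows. \fin

\begin{Lemma}\label{sub}
Let $w\in H^1(\R^N)$ be compactly supported, with $0\le w\le1$ and $E_c[w]<0$. There is
$\psi\in H^1(\R^N)$ such that $0\le\psi\le w$, $E_c[\psi]\le E_c[w]$ and
$-\Delta\psi-c\psi_z\le f(\psi)$ weakly in $\R^N$. If $w$ is supported in $R\Omega$, the
solution of \eqref{P} issued from $\psi$ increases to a travelling wave.
\end{Lemma}

\pf By the direct method, $E_c$ has a minimiser $\psi$ in $\{0\le\psi\le w\}$. For
$0\le\chi\in C_c^\infty$ and $t>0$, the function $(\psi-t\chi)^+$ is admissible. Hence
\[
E_c[\psi]\le\int e^{cz}\Big\{\frac{|\nabla(\psi-t\chi)|^2}2-F\big((\psi-t\chi)^+\big)\Big\}dx .
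\]
As $f(0)=0$, differentiating at $t=0$ gives
$\int e^{cz}\{\nabla\psi\cdot\nabla\chi-f(\psi)\chi\}\le0$. If $w$ is supported in $R\Omega$,
then $\psi$ is a nonzero stationary subsolution of \eqref{P}, and $1$ is a supersolution. The
last assertion follows. \fin

\begin{Prop}\label{exist}
Let $\mu>\Lambda_*(\Omega)$. For large $R$, a travelling wave exists for every
$c\in[0,c_\mu]$.
\end{Prop}

\pf It suffices to find a function supported in $R\Omega$ with negative energy. Note that
$\mu>0$. By Lemma \ref{test} there is $R_0>\sqrt\mu$ such that, for every $R'\ge R_0$, the set
$R'\Omega$ carries such a function for the speed $2-\mu/R'^2$. Let $c_1=2-\mu/R_0^2$, and
choose $\eps>0$ so that $\Omega$ contains a translate of $\eps'\Omega$ for all
$\eps'\le\eps$.

For $c\in[c_1,c_\mu]$ write $c=2-\mu/R'^2$. If $R'\le\eps R$, we translate the function
carried by $R'\Omega$. If $\eps R\le R'\le R$, we apply Lemma \ref{test} with $\mu_0=\mu$ and
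$\mu_1=\mu/\eps^2$.

For $c\in[0,c_1]$, a ball of fixed radius is enough. Since $F(1)>0$, a function equal to $1$
on a large ball and cut off over a unit distance has $E_c<0$ for all $c$ in some interval
$[0,c_2]$, $c_2>0$. For $c\in[c_2,c_1]$ we take $k=c_1/c\ge1$ and use the inequality
$E_{c_1/k}[w(\cdot/k)]\le k^NE_{c_1}[w]$. \fin

\section{Supersolutions and non-existence of travelling waves}\label{s3}

\subsection{Bending the planar front}

Let $\xi=z-h(x)$. A direct computation gives
\begin{equation}\label{eqN}
\Delta[\Phi(\xi)]+c_\mu\partial_z[\Phi(\xi)]+f(\Phi(\xi))=\Phi'(\xi)\,\cN[h],
\end{equation}
where
\[
\cN[h]=-\Delta h-|\nabla h|^2-\mu R^{-2}(1-h_z)+q(\xi)\big(|\nabla h|^2-2h_z\big).
\]
Since $\Phi'<0$, we want $\cN[h]$ to be positive in the habitat.

\begin{Lemma}\label{phase}
Let $\Omega'$ be a bounded open set, $\K\subset\Omega'$ a compact set, and
$\mu<\Lambda_{\Omega'}(0)$. For large $R$ there is $h\in C^2(\R^N)$ such that
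\[
|h|\le C\ \text{ and }\ |\nabla h|+|\Delta h|\le C/R\ \text{ in }\R^N,\qquad
\cN[h]\ge\kappa R^{-2}\ \text{ in }R\K .
\]
\end{Lemma}

\pf Fix $\mu'\in(\mu,\Lambda_{\Omega'}(0))$. It is enough to define $h$ near $R\K$ and to
multiply it by a fixed cut-off function of $x/R$. Below, the functions $H$ and $a$ and their
derivatives are evaluated at $X=x/R$.

\medskip\noindent\emph{The pushed case.} Let $D$ be the cross-section of $\Omega'$ at $s=0$.
The solution $\varphi\in H_0^1(D)$ of $-\Delta\varphi-\mu'\varphi=1$ is smooth and positive
in $D$. Multiplying $\log\varphi$ by a cut-off function, we find $H\in C_c^\infty(\R^{N-1})$
and $s_1>0$ such that
\[
-\Delta H-|\nabla H|^2\ge\mu'\quad\text{at }Y,\quad\text{whenever }(s,Y)\in\K\text{ and }|s|\le s_1 .
\]
If $N=1$ or $D$ is empty, we take $H=0$. For $\eps\in(0,1)$ set
\[
h=H(Y)+\frac s{2R}|\nabla H(Y)|^2+\frac\eps2s^2 .
\]
The second term is chosen so that $R^2(|\nabla h|^2-2h_z)=-2\eps z+O(\eps)+O(1/R)$ in $R\K$.
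Hence
\[
R^2\cN[h]=-\Delta H-|\nabla H|^2-\mu-2\eps z\,q(\xi)+O(\eps)+O(1/R).
\]
We have $|\xi-z|\le C$ and $q(-\infty)>0>q(+\infty)$, so $-zq(\xi)\ge\kappa|z|-C$, with
constants independent of $\eps$. Fix $\eps$ small. For large $R$, the right-hand side is then
at least $(\mu'-\mu)/2$ where $|s|\le s_1$, and at least $\kappa\eps s_1R-C$ where
$|s|\ge s_1$.

\medskip\noindent\emph{The other two cases: the outer function.} Let $k=0$ in the
pushmi-pullyu case and $k=1$ in the pulled case, and let $D=\{(s,Y):(|s|,Y)\in\Omega'\}$. If
$k=0$, let $\varphi\in H_0^1(D)$ solve $-\Delta\varphi-\mu'\varphi=1$. If $k=1$, solve
$-\Delta v-\mu'v=s$ in $H_0^1(D\cap\{s>0\})$, extend $v$ as an odd function, and let
$\varphi=v/s$. In both cases $\varphi$ is smooth, even in $s$ and positive in $D$; for $k=1$
this uses Hopf's lemma on $\{s=0\}$. Moreover
$-\Delta\varphi-2k\varphi_s/s\ge\mu'\varphi$ for $s>0$.

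Let $H_0\in C_c^\infty(\R^N)$ be even in $s$ and equal to $\log\varphi$ near
$\K\cap\{s\ge0\}$. Set
\[
H=H_0-\eps s+M\max\{-s,0\}^5,\qquad a=-H_s .
\]
For small $\eps>0$ we have, with $\mu''=(\mu+\mu')/2$,
\begin{equation}\label{outer}
-\Delta H-|\nabla H|^2+\frac{2ka}s\ge\mu''\quad\text{in }\K\cap\{s>0\}.
\end{equation}
Since $|\partial_sH_0|\le C|s|$, we can then choose $M$ large and $s_1>0$ small so that
\begin{equation}\label{apos}
a\ge\eps/2\quad\text{for }s\le s_1 .
\end{equation}

\noindent\emph{The inner corrector.} The function $W$ need not be monotone, so $q$ may change
sign. We correct this as follows. Choose a positive $C^2$ function $G$ with $G'>0$, equal to
$W^2$ near $-\infty$. Near $+\infty$, take $G=W^2$ if $k=1$ and $G=B^2(1-e^{-\xi/4})$ if
$k=0$. Set
\[
p=\frac G{W^2},\qquad\omega(\xi)=\int_0^\xi(1-p),\qquad b=p'+2qp=\frac{G'}{W^2}.
\]
Let $\rho(\xi)=(1+\xi^+)^{-1}$ if $k=1$, and $\rho(\xi)=e^{-\xi^+/4}$ if $k=0$. By
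\eqref{Wlin}, $\omega$ is bounded and
\[
|q|+|q'|+|\omega'|+|\omega''|\le C\rho,\qquad b\ge\kappa\rho,\qquad
b(\xi)=\frac{2k}\xi+O(\xi^{-2})\ \text{ as }\xi\to+\infty .
\]
We define
\[
h=H+R^{-1}a\,\omega(\xi_0),\qquad\xi_0=z-H .
\]
Then $\xi=\xi_0+O(1/R)$ and, with $p$, $p'$ and $\rho$ evaluated at $\xi_0$,
\begin{align*}
h_z&=-R^{-1}ap+O(R^{-2}),\\
|\nabla h|^2&=R^{-2}|\nabla H|^2+O(R^{-2}\rho)+O(R^{-3}),\\
\Delta h&=R^{-2}\Delta H-R^{-1}ap'+O(R^{-2}\rho)+O(R^{-3}).
\end{align*}
Consequently
\begin{equation}\label{expand}
R^2\cN[h]=R\,a\,b(\xi_0)-\Delta H-|\nabla H|^2-\mu+O(\rho(\xi_0))+O(1/R).
\end{equation}

For $s\le s_1$, \eqref{apos} shows that the first term is at least $\kappa R\rho(\xi_0)$, so
it absorbs the error $O(\rho(\xi_0))$. If $s\le0$, then $\rho(\xi_0)\ge\kappa$ and
\eqref{expand} is of order $R$. If $0<s\le s_1$ and $k=0$, then \eqref{expand} is at least
$\mu''-\mu-o(1)$ by \eqref{outer}. If $0<s\le s_1$ and $k=1$, it is at least
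$\kappa/(s_1+C/R)-C$, which exceeds $1$ after decreasing $s_1$. Finally, for $s\ge s_1$ we
have $\xi_0=Rs+O(1)$, so $Rab(\xi_0)=2ka/s+o(1)$ and $\rho(\xi_0)=o(1)$. Using \eqref{outer}
again, \eqref{expand} is at least $\mu''-\mu-o(1)$. \fin

\subsection{Upper bounds for the edge of the population}

We locate the edge of a function $u$ with values in $[0,1]$ by
\[
Z[u]=\log\sup_{\R^N}e^zu,\qquad\text{so that}\quad u\le\min\{1,e^{-(z-Z[u])}\}.
\]
In the next two lemmas, $\Omega'$ is a bounded open set containing $\overline\Omega$, and $u$
is a solution of \eqref{P}. The constants, and the meaning of ``large $R$'', do not depend on
$u$ or $c$.

\begin{Lemma}\label{retreat}
Let $\mu<\Lambda_{\Omega'}(\sigma)$. There is $\eps>0$ such that the following holds for
large $R$. Let $\zeta$ be an affine function of $t$ with slope $c_\mu-c$, such that
$|\zeta-R\sigma|\le\eps R$ in $[t_0,t_1]$. If $Z[u(t_0)]\le\zeta(t_0)$, then
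\[
Z[u(t)]\le\zeta(t)+C\log R\quad\text{for all }t\in[t_0,t_1].
\]
\end{Lemma}

\pf Assume that $\sigma=0$. Choose $\eps$ so that the closed $2\eps$-neighbourhood $\K$ of
$\Omega$ lies in $\Omega'$. Let $h$ be given by Lemma \ref{phase}, and $\xi=z-h$. Let $\Theta$
be smooth and positive, with $\Theta(\xi)=1$ for $\xi\le0$ and $\Theta(\xi)=e^{-\xi}$ for
$\xi\ge1$. Set
\[
\overline v=\Phi(\xi)+R^{-3}\Theta(\xi).
\]
By \eqref{eqN},
\[
\Delta\overline v+c_\mu\overline v_z+f(\overline v)
=-|\Phi'|\,\cN[h]+R^{-3}\big\{\Theta''+2\Theta'+f'(\Phi)\Theta+O(1/R)\Theta\big\}.
\]
The expression in braces is negative near $\xi=-\infty$, because $f'(1)<0$. In the pushed
case it is also negative near $\xi=+\infty$, because $f'(0)<1$. Everywhere else it is at most
$C\Theta\le C|\Phi'|$. The right-hand side is thus at most $-|\Phi'|(\cN[h]-CR^{-3})$. This
is negative in $R\K$, and it is at most $C\Phi/R\le\delta\overline v$ in $\R^N$. By
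\eqref{hg}, wherever $\overline v\le1$,
\[
\Delta\overline v+c_\mu\overline v_z+f(\overline v)\le0\ \text{ in }R\K,\qquad
\Delta\overline v+c_\mu\overline v_z+g(\overline v)\le0\ \text{ in }\R^N .
\]
Choose $C_1$ so that $\overline v<C_1Re^{-z}$ in $R\K$. The function $C_1Re^{-z}$ also
satisfies the second inequality wherever it is at most $1$, since $c_\mu>1$ and $g\le0$. Let
$\overline u=\min\{1,\overline v,C_1Re^{-z}\}$. It follows that
$\overline u(x-\tilde\zeta(t)e_1)$ is a supersolution of \eqref{P} whenever
$\tilde\zeta'=c_\mu-c$ and $|\tilde\zeta|\le2\eps R$.

Since $1-\Phi$ decays exponentially, $\overline u=1$ for $z\le-C\log R$. Moreover
$\overline u\ge\kappa$ for $z\le0$, and $\overline u\ge\kappa R^{-3}e^{-z}$ for $z\ge0$. Hence
$\overline u\ge\min\{1,R^{-C_2}e^{-z}\}$ for some $C_2$. Take $\tilde\zeta=\zeta+C_2\log R$.
The supersolution lies above $u$ at time $t_0$, hence on $[t_0,t_1]$. We conclude with
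$\overline u\le C_1Re^{-z}$. \fin

Once the edge has fallen behind the habitat, a linear supersolution is enough.

\begin{Lemma}\label{linear}
Let $\mu\in\R$, with $\mu<\lambda_1(\Omega')$ if the front is not pushed. For large $R$, if
$c>c_\mu$ and $Z[u(t_0)]\le\zeta_0\le R(s_{\min}-1)$, then
\[
Z[u(t)]\le\zeta_0+C-\tfrac12(c-c_\mu)(t-t_0)\quad\text{for all }t\ge t_0 .
\]
\end{Lemma}

\pf In the pushed case let $H=0$. Otherwise let $H\ge0$ be smooth and constant outside a
compact set, with $-\Delta H-|\nabla H|^2\ge\mu'>\mu$ in $\Omega$; it is obtained as in the
proof of Lemma \ref{phase}. Let $d=c-c_\mu$, $\zeta(t)=\zeta_0-d(t-t_0)/2$ and
$\overline u=\exp(H(x/R)-z+\zeta(t))$. Then
\[
\frac{\Delta\overline u+c\overline u_z-\overline u_t}{\overline u}
=-1-\frac d2+\frac{\mu+\Delta H+|\nabla H|^2}{R^2}+O\Big(\frac{d+R^{-2}}R\Big).
\]
In $R\Omega$ we have $\overline u\le Ce^{-R}$, so
$f(\overline u)/\overline u\le f'(0)+Ce^{-R}$. Recall that $f'(0)\le1$, with strict
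inequality in the pushed case. Outside $R\Omega$ we have $g\le0$. Therefore
$\min\{1,\overline u\}$ is a supersolution for large $R$, and it lies above $u$ at time
$t_0$. \fin

\pf[ of Theorem \ref{th1}] The first inequality in \eqref{gen} follows from Proposition
\ref{exist}. For the last one, let $\mu<\Lambda_*(\Omega')$, and suppose that $U$ is a
travelling wave with $c>c_\mu$. The maximum principle in $\{z>Rs_{\max}\}$ gives
$U\le e^{-(z-Rs_{\max})}$ there. Hence $Z=Z[U]$ is finite and at most $Rs_{\max}$.

If the front is not pushed, then $\Lambda_{\Omega'}(\sigma)=\lambda_1(\Omega')$ for very
negative $\sigma$, so $\mu<\lambda_1(\Omega')$. Lemma \ref{linear} therefore applies and
excludes $Z\le R(s_{\min}-1)$. Next, cover $[s_{\min}-1,s_{\max}]$ with finitely many
intervals $(\sigma_j-\eps_j/2,\sigma_j+\eps_j/2)$, where $\eps_j$ is given by Lemma
\ref{retreat} at $\sigma_j$. One of them contains $Z/R$. Apply that Lemma to the stationary
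solution $U$, starting from $\zeta(t_0)=Z$, until $\zeta$ has decreased by $\eps_jR/2$. We get
\[
Z\le Z-\eps_jR/2+C\log R,
\]
which is impossible for large $R$. Thus $\overline c_R\le c_\mu$, and \eqref{gen} is proved.

If $\Omega$ is convex, take for $\Omega'$ its image under a dilation of ratio $1+\eps$ about
one of its points. Then $\overline\Omega\subset\Omega'$ and
$\Lambda_*(\Omega')=(1+\eps)^{-2}\Lambda_*(\Omega)$. It remains to let $\eps\to0$. \fin

\section{Large time behaviour of the Cauchy problem}\label{s4}

In this section $\Omega$ is convex and $c=c_\lambda$.

\begin{Lemma}\label{lip}
The function $\Lambda$ is locally Lipschitz-continuous in $(s_{\min},s_{\max})$. In this
interval, $\Lambda(\sigma)$ is the supremum of $\Lambda_{\Omega'}(\sigma)$ over the bounded
open sets $\Omega'\supset\overline\Omega$. Moreover
$\Lambda_0=\inf_{s_{\min}<s<\sigma_0}\Lambda(s)$.
\end{Lemma}

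\pf Let $P=(\sigma,Y)$ with $B(P,d)\subset\Omega$, and let
$\Omega_k=P+k(\Omega-P)$. Then $\Lambda_{\Omega_k}(\sigma)=k^{-2}\Lambda(\sigma)$. Letting $k$
decrease to $1$ gives the second assertion. By convexity,
$\Omega_{1-\eps}+te_1\subset\Omega$ for $|t|\le\eps d$. Hence
$\Lambda(\sigma+t)\le(1-|t|/d)^{-2}\Lambda(\sigma)$ for $|t|<d$. As $d$ can be chosen locally
uniformly in $\sigma$, the first assertion follows.

For $s\le s_{\min}$, $\Lambda(s)$ equals $+\infty$ in the pushed case and $\lambda_1(\Omega)$
otherwise. In the latter case, test functions with compact support in $\Omega$ show that
$\limsup_{s\downarrow s_{\min}}\Lambda(s)\le\lambda_1(\Omega)$. This gives the last
assertion. \fin

\subsection{Filling the habitat behind the edge}

The subsolutions of section \ref{s2} are adapted to one latitude. To pass from one of them to
the next, we show that the population fills the habitat behind its edge in a time $O(R)$,
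which is negligible on the scale $R^3$. Set
\[
\underline u_\sigma(x)=\begin{cases}
1-R^{-3}&\text{if }z\le R\sigma,\\
0&\text{if }z>R\sigma\text{ and the front is pushed},\\
\frac12e^{-(z-R\sigma)}&\text{if }z>R\sigma\text{ and it is not}.
\end{cases}
\]
We say that $u(t)$ has a \emph{seed of level $\sigma$} at $x_0=(z_0,y_0)$ if $z_0\ge R\sigma$
and
\[
u(t)\ge\theta_1\text{ in }B(x_0,K)\quad\text{(pushed case)},\qquad
\int_{B(x_0,1)}u(t)\ge e^{-(z_0-R\sigma)}\quad\text{(other cases)}.
\]

\begin{Lemma}\label{fill}
Let $\K\subset\Omega$ be compact and $\sigma'<\sigma$. There is $T_0$ such that, for large
$R$, if a solution $u$ has at time $t_0$ a seed of level $\sigma$ at a point of $R\K$, then
$u(t_0+T_0R)\ge\underline u_{\sigma'}$ in $R\K$.
\end{Lemma}

\pf Let $t_0=0$, $\eps=(\sigma-\sigma')/4$ and $T_0=(\operatorname{diam}\Omega)^2/\eps$. Let
$\K'\subset\Omega$ be a compact convex neighbourhood of $\K$. For $x_1=(z_1,y_1)\in R\K'$ and
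$T\in[T_0R/2,T_0R]$, we move from the seed $x_0$ to $x_1$ with the velocity $V=(x_1-x_0)/T$.
The path stays at a distance at least $\kappa R$ from $\partial(R\Omega)$. In the frame at
rest the velocity is $\nu=V+ce_1$, and
\begin{equation}\label{nu}
T|\nu|^2\le c^2T+2c(z_1-z_0)+2\eps R .
\end{equation}

\noindent\emph{Step 1: the pushed case.} Suppose that $z_1\le R(\sigma-\eps)$. By \eqref{nu},
$|\nu|\le c'$ for some constant $c'<2$ and all large $R$. By \eqref{spread} there is $T_1$
such that $v(T_1)>\theta_1$ in $\overline B(0,c'T_1+K)$. The same holds for the solution of
the Dirichlet problem in a large fixed ball. By comparison, if $u(t)\ge\theta_1$ in $B(x,K)$
for a point $x$ of the path, then $u(t+T_1)\ge\theta_1$ in $B(x+T_1V,K)$. Hence
$u(T,x_1)\ge\theta_1$ whenever $T$ is a multiple of $T_1$.

\medskip\noindent\emph{Step 2: the other cases.} Let $\alpha=\eps/(2T_0)$. Choose
$u_*>0$ such that $f(u)\ge(1-\alpha/2)u$ in $[0,u_*]$. Let $\phi$ be the principal Dirichlet
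eigenfunction of a ball $B(0,K_1)$ with eigenvalue $\alpha/2$, extended by $0$. For
$\gamma\le1-\alpha-|\nu|^2/4$, the function
\[
A_0e^{\gamma t}e^{-\nu\cdot x'/2}\phi(x'),\qquad x'=x-x_0-tV,
\]
is a subsolution as long as it does not exceed $u_*$. By the lower bound on the heat kernel,
it lies below $u(1)$ at $t=0$ if $A_0=\kappa e^{-(z_0-R\sigma)}$ and $\kappa$ is small. By
\eqref{nu},
\[
T\big(1-\alpha-|\nu|^2/4\big)\ge-(z_1-z_0)-\eps R-1 .
\]
Take $\gamma$ as large as allowed subject to $A_0e^{\gamma T}\le\kappa$. The subsolution then
stays below $u_*$ on $[0,T]$, and we obtain
\begin{equation}\label{tail}
u(1+T,x_1)\ge\kappa\min\big\{1,e^{-(z_1-R(\sigma-\eps))}\big\}\quad\text{for all }x_1\in R\K'.
\end{equation}

\noindent\emph{Step 3: convergence to $1$.} In all cases we have found a constant
$\theta_2>\theta$ and a time $T'\in[\sqrt R,2\sqrt R]$ such that $u(T_0R-T')\ge\theta_2$ in
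$R\K'\cap\{z\le R(\sigma-\eps)\}$. Let $\bar x\in R\K$ with $\bar z\le R(\sigma-2\eps)$. This
set contains a cube $Q$ of side $\kappa R$ centred at $\bar x$. Let $\vartheta$ solve
$\vartheta'=f(\vartheta)$ with $\vartheta(0)=\theta_2$. The maximum principle in $Q$ gives
\[
u(T_0R-T'+t,x)\ge\vartheta(t)-2e^{Ct-\kappa R/2}\sum_{i=1}^N\cosh(x_i-\bar x_i).
\]
As $1-\vartheta$ decays exponentially, $u(T_0R,\bar x)\ge1-R^{-3}$ for large $R$. This proves
the Lemma in the pushed case. In the other cases, the points with $z\ge R(\sigma-2\eps)$ are
covered by \eqref{tail} with $T=T_0R-1$. \fin

We say that the family $(u_R)$ \emph{fills the habitat up to $\sigma$ at the slow time $\tau$}
if, for every $\sigma'<\sigma$ and every compact set $\K\subset\Omega$, there are times
$t_R=(\tau+o(1))R^3$ such that $u_R(t_R)\ge\underline u_{\sigma'}$ in $R\K$ for large $R$. By
\eqref{data} and Lemma \ref{fill}, it fills the habitat up to $\sigma_0$ at the slow time $0$.

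\begin{Lemma}\label{follow}
Let $\sigma\in(s_{\min},s_{\max})$ and $\mu>\Lambda(\sigma)$. There is $\eps>0$ with the
following property. Suppose that $(u_R)$ fills the habitat up to $\sigma_1$ at the slow time
$\tau_1$. Let $\tau_2>\tau_1$ and $\sigma_2=\sigma_1+(\lambda-\mu)(\tau_2-\tau_1)$, and
suppose that $\sigma_1,\sigma_2\in[\sigma-\eps,\sigma+\eps]$. Then $(u_R)$ fills the habitat
up to $\sigma_2$ at the slow time $\tau_2$, and one can take $t_R=R^3\tau_2$.
\end{Lemma}

\pf Let $\K$ be given by Lemma \ref{test}. Choose $\eps$ so that
$\K_1=\K+[\sigma-2\eps,\sigma+2\eps]e_1$ is contained in $\Omega$, and let
$\beta\in(0,\eps/5)$. Take $w$ from Lemma \ref{test}, vanishing for $|z|\ge\beta R$ in the
pushed case, and take $\psi\le w$ from Lemma \ref{sub}, with the speed $c_\mu$. For large $R$,
\[
w\big(x-R(\sigma_1-3\beta)e_1\big)\le\underline u_{\sigma_1-\beta}(x).
\]
By assumption, the right-hand side is at most $u_R(t_R)$ in $R\K_1$ for some
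$t_R=(\tau_1+o(1))R^3$. The comparison principle gives
\begin{equation}\label{moving}
u_R(t,x)\ge\psi(x-\zeta(t)e_1),\qquad
\zeta(t)=R(\sigma_1-3\beta)+(\lambda-\mu)R^{-2}(t-t_R),
\end{equation}
for $t_R\le t\le R^3\tau_2$, because the support of this subsolution stays in $R\K_1$.

Fix $T_0>0$ and let $t_0=R^3\tau_2-T_0R$, so that $\zeta(t_0)=R(\sigma_2-3\beta+o(1))$. We
claim that $u_R(t_0)$ has a seed of level $\sigma_2-5\beta$ at a point of $R\K_1$. Since
$\beta$ is arbitrarily small, Lemma \ref{fill} then gives the conclusion.

Suppose first that the front is not pushed. From $F(u)\le Cu^2$ and
$E_{c_\mu}[\psi]\le-\kappa R^{N-3}$ we get $\int e^{2z}\psi^2\ge\kappa R^{N-3}$. Hence
$\int_{B(x_0,1)}e^{2z}\psi^2\ge\kappa R^{-3}$ for some $x_0\in R\K$. As
$\psi\le\min\{1,CRe^{-z}\}$, it follows that
\[
z_0\ge-C\log R,\qquad\int_{B(x_0,1)}\psi\ge\kappa R^{-4}e^{-z_0}.
\]
Together with \eqref{moving}, this proves the claim.

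Suppose now that the front is pushed, and let $\alpha>0$ be small. The strong stable manifold
of the origin depends continuously on the speed. For large $R$, the equation
$\Psi''+c_\mu\Psi'+f(\Psi)=0$ therefore has a solution on a half-line which decreases from
$1-\alpha$ to $0$. Define $\tilde\eta$ by $\tilde\eta(\Psi)=-\Psi'$. If we had
$\psi\le1-\alpha$, the computation leading to \eqref{square} would give
\[
2E_{c_\mu}[\psi]=\int e^{c_\mu z}\big\{(\psi_z+\tilde\eta(\psi))^2+|\nabla_y\psi|^2\big\}dx\ge0,
\]
a contradiction. By \eqref{moving}, there is thus a point $x_0\in R\K_1$ with
$z_0\ge R(\sigma_2-5\beta)$ and $u_R(t_0+1,x_0)>1-\alpha$. In the habitat, $1-u_R$ is a
nonnegative solution of a linear equation with bounded coefficients. The parabolic Harnack
inequality gives $1-u_R(t_0)\le C\alpha$ in $B(x_0,K)$, with $C$ independent of $\alpha$.
Choosing $\alpha\le(1-\theta_1)/C$ proves the claim. \fin

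\subsection{Motion of the edge}

\pf[ of Theorem \ref{th2}] (i) Fix $\tau<\tau^*$ and a compact interval
$J\subset(s_{\min},s_{\max})$ whose interior contains $\sigma([0,\tau])$. Let $\alpha>0$. To
each $s\in J$ we attach a radius $\eps(s)\le\alpha$ such that Lemma \ref{retreat} holds at $s$
with $\mu=\Lambda(s)-\alpha$, and Lemma \ref{follow} holds at $s$ with
$\mu=\Lambda(s)+\alpha$. This is possible by Lemma \ref{lip}. Finitely many intervals
$(s_j-\eps(s_j)/3,s_j+\eps(s_j)/3)$ cover $J$.

Divide $[0,\tau]$ into equal steps, and define two continuous piecewise affine functions
$\sigma^\pm$ with $\sigma^\pm(0)=\sigma_0$. At the beginning of each step, choose $j$ such that
the $j$-th interval contains the current value, and use the slope
$\lambda-\Lambda(s_j)\pm\alpha$. If the steps are short enough, the function stays within
$2\eps(s_j)/3$ of $s_j$ during that step. Then
\[
\big|(\sigma^\pm)'-\lambda+\Lambda(\sigma^\pm)\big|\le C\alpha .
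\]
By Gronwall's lemma $|\sigma^\pm-\sigma|\le C\alpha$ in $[0,\tau]$, with $C$ independent of
$\alpha$. In particular $\sigma^\pm$ stay in $J$ when $\alpha$ is small.

We have $Z[u_R(0)]\le R\sigma_0+o(R)$. Applying Lemma \ref{retreat} on each of the finitely
many steps gives $Z[u_R(R^3\tau)]\le R\sigma^+(\tau)+o(R)$. Applying Lemma \ref{follow} on each
step shows that $(u_R)$ fills the habitat up to $\sigma^-(\tau)$, with $t_R=R^3\tau$. Letting
$\alpha\to0$, we obtain the limit $1$ in $\Omega\cap\{s<\sigma(\tau)\}$, and
\begin{equation}\label{Zup}
Z[u_R(R^3\tau)]\le R\sigma(\tau)+o(R).
\end{equation}
This gives the limit $0$ in $\{s>\sigma(\tau)\}$. Finally, since $g(u)\le-\delta u$, the
maximum principle yields $u_R(t,x)\le e^{-\delta t}+Ce^{-\kappa\,\mathrm{dist}(x,R\Omega)}$.
This gives the limit $0$ outside $\overline\Omega$.

\medskip\noindent(ii) By Lemma \ref{lip} there is $s\in(s_{\min},\sigma_0)$ with
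$\Lambda(s)<\lambda$. Take $w$ from Lemma \ref{test} at the latitude $s$ with $\mu=\lambda$,
and with $\beta<(\sigma_0-s)/2$ in the pushed case. Let $\psi\le w$ be given by Lemma
\ref{sub}. Since $(u_R)$ fills the habitat up to $\sigma_0$ at the slow time $0$, for large $R$
we have $u_R\ge\psi(\cdot-Rse_1)$ at some time. The solution issued from this stationary
subsolution increases to a travelling wave, and we conclude by comparison.

\medskip\noindent(iii) The formula for $\tau^*$ follows from \eqref{ode}. Let
$\mu\in(\lambda,\Lambda_0)$, and let $\Omega'$ be the image of $\Omega$ under a dilation about
$X_0$ with ratio slightly larger than $1$. Then $\Lambda_{\Omega'}(s)>\mu$ for all
$s\le\sigma_0$. Cover $[s_{\min}-1,\sigma_0]$ with finitely many of the intervals provided by
Lemma \ref{retreat}. Apply that Lemma a bounded number of times, and then Lemma \ref{linear}.
We find that, if $Z[u_R(t_0)]\le Rs_1+o(R)$ with $s_1\in[s_{\min},\sigma_0]$, then
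\[
Z[u_R(t)]\le Rs_1+o(R)-\frac{\mu-\lambda}{2R^2}(t-t_0),\quad\text{uniformly in }t\ge t_0 .
\]
Taking $t_0=0$ and $s_1=\sigma_0$ shows that $u_R(t)\to0$ uniformly in $R\Omega$ as
$t\to+\infty$.

Now let $\tau>\tau'>\tau^*$. Take $t_0=R^3\tau_1$ with $\tau_1<\tau^*$ close to $\tau^*$, and
$s_1=\sigma(\tau_1)$, which is close to $s_{\min}$. This is allowed by \eqref{Zup}. We obtain
$Z[u_R(t)]\le R(s_{\min}-\kappa)$, hence $u_R(t)\le e^{-\kappa R}$ in $R\Omega$, for all
$t\ge R^3\tau'$. Both conclusions extend to $\R^N$, because $g(u)\le-\delta u$ implies
\[
\sup_{\R^N}u_R(t)\le\max\Big\{e^{-\delta(t-t')},\sup_{[t',t]\times R\Omega}u_R\Big\}
\quad\text{for }t\ge t'.
\]
The Theorem is proved. \fin

\section{Examples and discussion}\label{s5}

\subsection{The three regimes in one family}

Let $f(u)=u(1-u)(1+au)$ with $a\ge0$, as in \cite{HR}. The front is pulled for $a<2$,
pushmi-pullyu for $a=2$, and pushed for $a>2$. For the rectangle
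$\Omega=(0,\ell_1)\times(0,\ell_2)$, moving along its first side, the values of $\Lambda_*$
are respectively
\[
\frac{\pi^2}{\ell_1^2}+\frac{\pi^2}{\ell_2^2},\qquad
\frac{\pi^2}{4\ell_1^2}+\frac{\pi^2}{\ell_2^2},\qquad
\frac{\pi^2}{\ell_2^2}.
\]
The speed $c_0$ is continuous in $a$, but the coefficient of $R^{-2}$ jumps at $a=2$. In
dimension 1 the same formulas hold without the term $\pi^2/\ell_2^2$.

The best shape also depends on the regime. For a pulled front and a given volume, the ball
minimises $\Lambda_*$ by the Faber--Krahn inequality, and the direction of the shift plays no
role. For a pushed front with $N\ge2$, one can make $\Lambda_*$ arbitrarily small at fixed
volume by stretching the habitat across the direction of the shift.

\subsection{Gradual loss or abrupt collapse}

Let $\Omega$ be the unit disc, and let $f(u)=u(1-u)(u-\theta)$ with $0<\theta<1/2$. Then
$c_0=(1-2\theta)/\sqrt2$ and $\Lambda(s)=\pi^2/(4(1-s^2))$, so both thresholds equal
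\[
c_0-\frac{\pi^2}{2c_0R^2}+o(R^{-2}).
\]
For $\lambda>\pi^2/4$, equation \eqref{ode} has the two equilibria $\pm s_\lambda$, where
$s_\lambda=\sqrt{1-\pi^2/(4\lambda)}$. A population released behind the latitude $-s_\lambda$
dies out, although travelling waves exist. A population released ahead of it persists, and in
the limit of Theorem \ref{th2} its edge tends to $s_\lambda$. As the speed rises to the
critical one, $s_\lambda$ tends to $0$. The species thus still occupies half of its habitat
just before it collapses.

For a pulled front in the disc, $\Lambda$ increases from $\lambda_1(\Omega)$ to $+\infty$.
The threshold $\Lambda_0=\lambda_1(\Omega)$ does not depend on where the population is
released. Equation \eqref{ode} has at most one equilibrium, which recedes to the rear end of
the disc as the speed rises. The range then shrinks continuously to nothing.

\subsection{Open questions}

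Our results are asymptotic. They do not exclude gaps in the set of admissible speeds within
$o(R^{-2})$ of the critical value, and it would be interesting to know whether
$\underline c_R=\overline c_R$ for all large convex habitats. The borderline case
$\lambda=\Lambda_0$ of Theorem \ref{th2} is not treated. Finally, when $\Omega$ is not convex
its cross-sections may be disconnected, and we expect that the motion of the edge depends on
which components the population can reach.

\end{document}
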